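\documentclass[reqno,11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defe}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dom}{\operatorname{Dom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\IM}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\cI}{\mathcal I}
\newcommand{\eps}{\varepsilon}

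\begin{document}
\title[Non-elliptic Schr\"odinger type operators and their powers]{Essential self-adjointness of non-elliptic Schr\"odinger type operators and of their powers on manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ be a symmetric second order differential operator with smooth coefficients in a hermitian vector bundle over a manifold. We do not require $H$ to be elliptic or to have the form $D^*D+V$. We prove that $H$ and all its powers are essentially self-adjoint if $H\ge -q$ in the sense of forms and a possibly degenerate metric, built from $q$ and the symbol of $H$, is complete. Completeness here means that Gaffney's $L^1$ Stokes theorem holds. The condition is exact: when it fails, some smooth magnetic Schr\"odinger operator with the given metric and lower bound is not essentially self-adjoint. For the operator itself we also allow singular potentials, under a local condition which is necessary. These results contain the main theorem of M.~Braverman, O.~Milatovic and M.~Shubin.
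\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

A quantum hamiltonian is usually given as a symmetric differential expression on test sections. It determines the time evolution only if it is essentially self-adjoint. This can fail in two ways. Probability may reach the infinity of the configuration space in finite time. If the operator is not elliptic, probability may also reach infinite frequency at a finite point, even when all coefficients are smooth.

Theorems of Titchmarsh--Sears type exclude the first phenomenon by a lower bound $-q$ for the energy. A general theorem of this kind is due to M.~Braverman, O.~Milatovic and M.~Shubin \cite[Theorem 2.7]{BMS}. They consider $D^*D+V$, where $D$ is a first order \emph{elliptic} operator and $V$ satisfies two local conditions, their Assumptions A and B. They obtain essential self-adjointness if
\begin{equation}\label{E:BMS}
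 \delta D^*D+V\ge -q\ \text{ for some }\delta\in[0,1),\qquad
 q^{-1/2}\text{ is Lipschitz},\qquad \int^\infty\frac{ds}{\sqrt q}=\infty .
\end{equation}
Here $q\ge1$, and lengths are measured in a Riemannian metric defined by the symbol of $D$.

We show that for operators of order two the bound $H\ge-q$ excludes the second phenomenon as well, so that ellipticity is not needed. The factorization $D^*D$ and the reserve of kinetic energy expressed by $\delta<1$ are not needed either. At the same time the conclusion can be strengthened: for smooth coefficients, all powers $H^k$ are essentially self-adjoint.

For a degenerate metric it is too much to ask that \emph{every} curve going to infinity be infinitely long. We replace this requirement by the validity of the $L^1$ Stokes theorem. We prove that the resulting condition is necessary and sufficient for the whole class of operators with the given metric and lower bound.

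\section{Main results}

\subsection{The setting}
Let $M$ be a connected smooth manifold without boundary, with a positive smooth measure $d\mu$. Integrals without further indication are over $M$ with respect to $d\mu$. Let $E$ be a hermitian vector bundle over $M$. The scalar product $(\cdot,\cdot)$ of $L^2(E)$ is linear in the first argument. We study
\[
 H=P+V,
\]
where $P$ is any formally self-adjoint differential operator of order at most two in $E$ with smooth coefficients, and $V\in L^2_{\loc}(\End E)$ is hermitian. The maximal operator $H_{\max}=(H|_{C_c^\infty(E)})^*$ has the domain $\{u\in L^2(E):Hu\in L^2(E)\}$. Essential self-adjointness always refers to the domain $C_c^\infty(E)$; it means that $H_{\max}$ is symmetric.

The principal symbol $\sigma$ is defined by $\sigma(df)=-\frac12[[P,f],f]$ for real $f$. For real $\psi\in C_c^\infty(M)$ and smooth $u$ this gives the localization formula
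\begin{equation}\label{E:IMS}
 (H(\psi u),\psi u)=\RE(Hu,\psi^2u)+(\sigma(d\psi)u,u).
\end{equation}

Fix a continuous function $q\ge1$ and locally Lipschitz real vector fields $X_1,\dots,X_N$, which need not span $TM$. Put $Xf=(X_1f,\dots,X_Nf)$ and $|\xi|^2=\sum_j\xi(X_j)^2$ for $\xi\in T^*M$. Our basic hypotheses on $H$ are
\begin{equation}\label{E:hyp}
 \sigma(\xi)\le|\xi|^2\operatorname{Id}\quad(\xi\in T^*M),\qquad
 (Hu,u)\ge-(qu,u)\quad(u\in C_c^\infty(E)).
\end{equation}

\begin{rem}\label{R:trace}
The first inequality is only a choice of metric. The second one, applied to $e^{i\lambda f}u$ with $\lambda\to\infty$, gives $\sigma\ge0$. So one can always take $|\xi|^2=\Tr\sigma(\xi)$. Suitable fields $X_j$ exist because $TM$ embeds in a trivial bundle and the square root of a smooth non-negative matrix function is locally Lipschitz \cite{PS}. If $P=D^*D$, they can be chosen smooth: embed the bundles isometrically in trivial ones, and take the real and imaginary parts of the entries of the symbol of $D$. For elliptic $D$ this is the metric of \cite{BMS}, up to a constant factor.
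\end{rem}

\subsection{The metric associated to $X$ and $q$}
Let $\cL$ be the algebra of real $f\in L^\infty_{\loc}(M)$ with $Xf\in L^\infty_{\loc}$ in the sense of distributions. Its elementary properties are collected in Appendix~\ref{S:app}. The functions $f\in\cL$ satisfying
\begin{equation}\label{E:w}
 0\le f\le q^{-1/2},\qquad |Xf|\le1
\end{equation}
form a set which is closed under maxima and almost everywhere limits. Hence this set has a largest element, which we denote by $w$. It dominates a small multiple of each non-negative test function, so $1/w\in L^\infty_{\loc}$.

For $Y\in L^1_{\loc}(M;\RR^N)$, let $X^*Y$ be the distribution $\phi\mapsto\int Y\cdot X\phi$. This is minus the divergence of $\sum Y_jX_j$.

\begin{defe}\label{D:complete}
The pair $(X,q)$ is \emph{complete} if $\int X^*Y=0$ for every $Y\in L^1_{\loc}(M;\RR^N)$ such that $w|Y|\in L^1(M)$ and $X^*Y\in L^1(M)$.
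\end{defe}

\begin{prop}\label{P:geom}
\begin{enumerate}
\item[(i)] If there is a continuous proper function $\theta\ge0$ in $\cL$ with $|X\theta|\le w$, then $(X,q)$ is complete.
\item[(ii)] Suppose that the $X_j$ span $TM$, so that $|\xi|^2$ is dual to a Riemannian metric with distance $d$ and arclength $ds$. Then $w(x)=\inf_y\big(q(y)^{-1/2}+d(x,y)\big)$. The pair $(X,q)$ is complete if and only if $\int_\gamma w\,ds=\infty$ for every curve $\gamma$ going to infinity.
\end{enumerate}
\end{prop}

\subsection{The local condition}
Let $u,Hu\in L^2_{\loc}(E)$. We call $u$ \emph{regular} if for each compact $K$ there are smooth sections $u_n$ such that $u_n\to u$ in $L^2(K)$ and
\[
 (Hu_n,fu_n)\to(Hu,fu)\qquad\text{for all $f\in\cL$ supported in $K$}.
\]
This holds, in particular, if $u_n\to u$ and $Hu_n\to Hu$ in $L^2(K)$.

\subsection*{Assumption L} Every $u\in\Dom(H_{\max})$ is regular.

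\medskip
Assumption L is plainly necessary for essential self-adjointness. The next theorem takes the place of elliptic regularity.

\begin{thm}\label{T:local}
Suppose that for each compact set, $P$ is bounded below on the smooth sections supported in that set. Let $k\ge1$ and $u,P^ku\in L^2_{\loc}(E)$. Then $P^ju\in L^2_{\loc}(E)$ for $0\le j\le k$. Moreover, for each compact $K$ there are smooth $u_n$ with $u_n\to u$ and $Pu_n\to Pu$ in $L^2(K)$.
\end{thm}

\begin{thm}\label{T:L}
Assume \eqref{E:hyp}. Then Assumption L holds in each of the following cases.
\begin{enumerate}
\item[(i)] $V$ is locally bounded.
\item[(ii)] $V$ is locally bounded below, the $X_j$ are smooth, and $P=\sum_j\nabla_{X_j}^*\nabla_{X_j}$ for a hermitian connection $\nabla$.
\item[(iii)] $P=D^*D$ with $D$ elliptic, and $\Dom(H_{\max})\subset W^{1,2}_{\loc}(E)$. Moreover, $V=V_1+V_2$ with $V_j\in L^2_{\loc}$, $V_1\ge0$, and multiplication by $|V_2|^{1/2}$ is continuous from $W^{1,2}_{\mathrm{comp}}$ to $L^2$.
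\end{enumerate}
\end{thm}

Our main result is the following.

\begin{thm}\label{T:main}
Suppose that $H$ satisfies \eqref{E:hyp} and that $(X,q)$ is complete.
\begin{enumerate}
\item[(i)] $H$ is essentially self-adjoint if and only if Assumption L holds. In particular, it is so in the three cases of Theorem \ref{T:L}.
\item[(ii)] If $V$ is smooth, then $H^k$ is essentially self-adjoint for every $k\ge1$.
\end{enumerate}
\end{thm}

The completeness hypothesis cannot be weakened, for any choice of smooth $X$ and of $q$.

\begin{thm}\label{T:converse}
Let the $X_j$ be smooth. The following are equivalent.
\begin{enumerate}
\item[(a)] $(X,q)$ is complete.
\item[(b)] For every $E$ and every $H$ with smooth coefficients satisfying \eqref{E:hyp}, all powers of $H$ are essentially self-adjoint.
\item[(c)] Every scalar operator $H=(X+i\alpha)^*(X+i\alpha)+V$ with $\alpha\in C^\infty(M;\RR^N)$, $V\in C^\infty(M;\RR)$ and $H\ge-q$ is essentially self-adjoint.
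\end{enumerate}
\end{thm}

\begin{rem}
Theorem \ref{T:main}(i) contains \cite[Theorem 2.7]{BMS}. Indeed, choose $X$ as in Remark \ref{R:trace} and assume \eqref{E:BMS}. Then $H\ge-q$. Also $w\ge cq^{-1/2}$ for some $c>0$, so $(X,q)$ is complete by Proposition \ref{P:geom}. Assumptions A and B of \cite{BMS} imply case (iii) of Theorem \ref{T:L}; see the proof of \cite[Lemma 6.2]{BMS}. The same reasoning applies to $\delta=1$, which was left open in \cite{BMS}.
\end{rem}

\begin{rem}
Theorem \ref{T:converse} is a statement about a class of operators. An individual operator may be essentially self-adjoint although $(X,q)$ is incomplete. Our counterexamples use a magnetic term $\alpha$, and we do not claim that $\alpha=0$ suffices. For general non-elliptic systems with locally unbounded $V$, Assumption L remains to be checked.
\end{rem}

\subsection{Most recent history}
Conditions of the form \eqref{E:BMS} go back to F.~S.~Rofe-Beketov \cite{RB} and I.~M.~Oleinik \cite{Ol}. O.~Milatovic \cite{Mi} extended \cite{BMS}, for Bochner Laplacians, to local Dynkin class potentials. For $\delta=1$ and a class of radial $q$, he also proved that there is at most one self-adjoint extension. Essential self-adjointness for $\delta=1$ and quadratic $q$ is due to T.~Kato \cite{Ka2} and P.~Chernoff \cite{Ch2}.

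Powers were treated by H.~O.~Cordes \cite{Co}, Chernoff \cite{Ch1} and Kato \cite{Ka2}. They were also treated by W.~D.~Evans \cite{Ev} for elliptic operators in $\RR^n$, and by Evans and A.~Zettl \cite{EZ} on the half-line under Levinson's condition.

Among non-elliptic operators, squares of first order systems are covered by \cite{Ch1}, and scalar semi-bounded operators in $\RR^n$ were studied by A.~Devinatz \cite{De1,De2}. Sub-Laplacians on Lie groups with Kato potentials and quadratic $q$ were recently considered by A.~McCourt \cite{Mc}. M.~Lesch \cite{Le} allowed a non-elliptic $D$ under the a priori hypothesis that $Du\in L^2_{\loc}$ for $u\in\Dom(H_{\max})$; see \cite[Remark 2.18]{BMS}. For locally bounded $V$ this hypothesis always holds. To see this, apply Theorem \ref{T:local} to $P=D^*D$, and then apply \eqref{E:IMS} for $P$ to $u_n-u_l$.

The $L^1$ Stokes theorem on complete manifolds is due to M.~Gaffney \cite{Ga}. Its relation to parabolicity and completeness is discussed in \cite{GT,VV}. Further sources of our methods are indicated where they are used.

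\section{Some examples}

\subsection{Example: operators of Maxwell type}
In $L^2(\RR^3;\CC^3)$ let $H=\curl\,a\curl+V$, where $a(x)$ is a smooth matrix with $0\le a\le1$. Let $V$ be locally bounded, with
\[
 V\ge-q,\qquad q=C(1+|x|)^2\log^2(3+|x|),\quad C\ge1 .
\]
Take $X_j=\partial_j$. By Proposition \ref{P:geom} and Theorem \ref{T:main}, $H$ is essentially self-adjoint. If $V$ is smooth, so are all its powers. The maximal domain contains the gradients of all compactly supported $W^{1,2}$ functions, so Assumption B of \cite{BMS} fails.

\subsection{Example: an operator which is not of the form $D^*D+V$}
The same conclusions hold for $\sigma(-i\partial)+V$, with $V$ as above and
\[
 \sigma(\xi)=\begin{pmatrix}
 \xi_1^2+2\xi_2^2&-\xi_1\xi_2&-\xi_1\xi_3\\
 -\xi_1\xi_2&\xi_2^2+2\xi_3^2&-\xi_2\xi_3\\
 -\xi_1\xi_3&-\xi_2\xi_3&\xi_3^2+2\xi_1^2
 \end{pmatrix}.
\]
By M.-D.~Choi \cite{Cho}, the biquadratic form $\langle\sigma(\xi)e,e\rangle$ is non-negative but is not a sum of squares of bilinear forms. Thus $\sigma(-i\partial)\ge0$, but $\sigma$ is not the symbol of any $D^*D$.

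\subsection{Example: completeness with an escaping curve}
In $\RR^2$ with Lebesgue measure let $q=1$ and $X=a\,\partial_x$, where $a=(1+x^2)/(1+x^2y^2)$. Then $w=1$. The trajectory $y=0$ reaches infinity in finite time. Nevertheless $(X,1)$ is complete. Indeed, let $Y$ and $X^*Y=-\partial_x(aY)$ be integrable. Since $a(\cdot,y)$ is bounded for $y\ne0$, we have $aY(\cdot,y)\in W^{1,1}(\RR)$ for almost every $y$. Hence $\int X^*Y=0$.

\subsection{Example: the limits of the theorem}
On the circle let $L=-\partial\sin^2x\,\partial+i\partial$; compare \cite{CL}. Put $u=e^{-i\cot x}$. Let $v=\chi u$ on $(0,\pi/2)$ and $v=0$ elsewhere, where $\chi$ is real and smooth, equal to $1$ near $0$ and to $0$ near $\pi/2$. Then $Lv=-(\chi'u\sin^2x)'$ is smooth, and
\[
 \IM(Lv,v)=-\int_0^{\pi/2}\chi\chi'\,dx=\tfrac12 .
\]
So $L$ is not essentially self-adjoint, and the bound $H\ge-q$ cannot be replaced by $\sigma\ge0$. Moreover, $L_{\max}$ has an eigenvalue $z$ with $z^2\notin\RR$. Hence the non-negative operator $L^2$ is not essentially self-adjoint, and Theorem \ref{T:main} does not extend to order four.

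\section{Proof of Theorem \ref{T:local}}\label{S:local}

We prove that the wave equation of a non-negative second order operator preserves smoothness and has finite propagation speed. The use of the wave equation follows \cite{Ch1,CGT}. For scalar degenerate equations, smoothness goes back to O.~A.~Oleinik \cite{OO}. We obtain both properties from one weighted resolvent estimate, in the spirit of \cite{CT,Si}.

\subsection{Two kinds of weights}
Until Sect.~\ref{SS:prlocal} the manifold is closed, and $A\ge0$ is a symmetric operator of order at most two with smooth coefficients and symbol $\sigma_A$. Let $\rho$ be one of the following operators.
\begin{enumerate}
\item[(W1)] Multiplication by a real smooth function $f$ with $\|\sigma_A(df)\|\le1$ everywhere.
\item[(W2)] $\rho=\sum_{j\ge1}(\log j)\,\Pi_j$, where $\Pi_j$ is the spectral projection of $\Lambda=(1+\nabla^*\nabla)^{1/2}$ for $[j,j+1)$. Here we use an auxiliary metric and hermitian connection.
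\end{enumerate}
In case (W2), $\|e^{s\rho}v\|$ is equivalent to the norm of $W^{s,2}$. For $\omega\in\CC$, define $R(\omega)$ on smooth sections by
\begin{equation}\label{E:conj}
 e^{\omega\rho}Ae^{-\omega\rho}=A+\omega[\rho,A]+R(\omega).
\end{equation}

\begin{lem}\label{L:R}
We have $\|R(\omega)\|\le C(\RE\omega)|\omega|^2$ in $L^2$. In case (W1) one can take $C\equiv1$.
\end{lem}
\begin{proof}
In case (W1), $R(\omega)=-\omega^2\sigma_A(df)$.

In case (W2), $\Lambda$ is a first order pseudodifferential operator with scalar principal symbol \cite{Se}. Hence $\ad_\Lambda^lA$ has order two for every $l$, and $\|\Pi_i(\ad^l_\Lambda A)\Pi_j\|\le C_lj^2$. If $B=\Pi_iB\Pi_j$, then
\[
 \ad_\Lambda B=(i-j)B+(\Lambda-i-\tfrac12)B-B(\Lambda-j-\tfrac12),
\]
so $\|\ad_\Lambda B\|\ge(|i-j|-1)\|B\|$. It follows that
\[
 \|\Pi_iA\Pi_j\|\le C_l'\,j^2(1+|i-j|)^{-l}\qquad\text{for all }l.
\]
Put $x=\log i-\log j$. Then $j|x|\le(1+|i-j|)^2$ and $e^{|x|}\le1+|i-j|$. Therefore
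\[
 \|\Pi_iR(\omega)\Pi_j\|=|e^{\omega x}-1-\omega x|\,\|\Pi_iA\Pi_j\|
 \le C_l'|\omega|^2(1+|i-j|)^{4+|\RE\omega|-l}.
\]
Take $l$ large and apply Schur's test.
\end{proof}

\begin{lem}\label{L:res}
Let $s\in\RR$ and $\kappa=C(0)$. Suppose that $\gamma=\RE z>0$ satisfies $\gamma\ge8|s|\sqrt\kappa$ and $\gamma^2\ge4\|R(s)\|$. Then, for smooth $v$,
\begin{equation}\label{E:res}
 \|e^{s\rho}v\|\le\frac{2}{\gamma|z|}\,\|e^{s\rho}(A+z^2)v\|.
\end{equation}
\end{lem}
\begin{proof}
Let $y$ be smooth with $\|y\|=1$, and put $a=(Ay,y)\ge0$. For real $t$, the operator $e^{it\rho}Ae^{-it\rho}$ is non-negative. By \eqref{E:conj},
\[
 0\le a+t\,(i[\rho,A]y,y)+\kappa t^2\qquad(t\in\RR).
\]
Hence $|([\rho,A]y,y)|\le2\sqrt{\kappa a}$. Thus $A_s=e^{s\rho}Ae^{-s\rho}$ satisfies
\[
 |(A_sy,y)-a|\le2|s|\sqrt{\kappa a}+\|R(s)\|\le\tfrac\gamma2(|z|^2+a)^{1/2}.
\]
In the product $|a+z^2|=|z+i\sqrt a|\,|z-i\sqrt a|$, both factors are at least $\gamma$, and one is at least $(|z|^2+a)^{1/2}$. So $|((A_s+z^2)y,y)|\ge\gamma|z|/2$. Take $y$ proportional to $e^{s\rho}v$.
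\end{proof}

\begin{prop}\label{P:wave}
The operator $A$ is essentially self-adjoint; denote its closure also by $A$. Let $y$ be a smooth section.
\begin{enumerate}
\item[(i)] For every $s\ge0$, the $W^{s,2}$ norm of $\cos(t\sqrt A)y$ is $O(e^{\gamma_s|t|})$ for some $\gamma_s$.
\item[(ii)] If $f$ is as in (W1) and $f=0$ on $\supp y$, then $\cos(t\sqrt A)y$ is supported in $\{f\le8|t|\}$.
\end{enumerate}
\end{prop}
\begin{proof}
Take (W2), $s=-2$ and large real $z$. Since $A\colon L^2\to W^{-2,2}$ is continuous, \eqref{E:res} extends to all $v\in L^2$. So $A_{\max}+z^2$ is injective. As $A\ge0$, it is essentially self-adjoint.

Now take either weight, let $s\ge0$, and let $\gamma=\RE z$ satisfy the conditions of Lemma \ref{L:res} for $-s$. Put $v=(A+z^2)^{-1}y$. If $h=(A+\bar z^2)y'$ with $y'$ smooth, then
\[
 |(v,h)|=|(y,y')|\le\frac2{\gamma|z|}\|e^{s\rho}y\|\,\|e^{-s\rho}h\|.
\]
Such $h$ are dense in $L^2$, and $e^{-s\rho}$ is bounded. Hence $v\in\Dom(e^{s\rho})$ and $\|e^{s\rho}v\|\le2(\gamma|z|)^{-1}\|e^{s\rho}y\|$.

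For $t\ge0$, the spectral theorem and Laplace inversion give
\[
 \cos(t\sqrt A)y=y-\frac1{2\pi i}\int_{\RE z=\gamma}e^{zt}(A+z^2)^{-1}Ay\,\frac{dz}z .
\]
Consequently
\[
 \|e^{s\rho}\cos(t\sqrt A)y\|\le\|e^{s\rho}y\|+\gamma^{-2}e^{\gamma|t|}\|e^{s\rho}Ay\|.
\]
With (W2) this is (i). With (W1) we may take $\gamma=8s$. The right hand side is then $O(e^{8s|t|})$ as $s\to\infty$, which gives (ii).
\end{proof}

\subsection{Proof of Theorem \ref{T:local}}\label{SS:prlocal}
Given $K$, choose $\zeta_1,\zeta\in C_c^\infty(M;[0,1])$ such that $\zeta_1=1$ on an open set $U\supset K$, and $\zeta=1$ near $K'=\supp\zeta_1$. Choose $c>0$ such that $P+c\ge0$ on sections supported in $\supp\zeta$. By doubling a large compact domain, we may regard a neighborhood of $\supp\zeta$, with $E$ and $d\mu$, as part of a closed manifold. On that manifold put $A=\zeta(P+c)\zeta\ge0$. Near $K'$ we have $A=P+c$.

For small $r>0$, the function $f=r(1-\zeta_1)$ is as in (W1). By Proposition \ref{P:wave},
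\begin{equation}\label{E:supp}
 \cos(t\sqrt A)y\ \text{ is smooth and supported in $K'$ if }y\in C_c^\infty(E|_U),\ |t|<r/8 .
\end{equation}

Take $r'$ with $0<kr'<r/8$. Choose a real even $h\in C_c^\infty(-r',r')$ such that $F_0(\lambda)=\int_\RR h(t)\cos(t\sqrt\lambda)\,dt$ satisfies $F_0(c)=1$. Put
\[
 G_0(\lambda)=\frac{1-F_0(\lambda)}{\lambda-c},\qquad F=1-(1-F_0)^k,\qquad G=G_0^k .
\]
Then $1=F+(\lambda-c)^kG$, and both $F$ and $G$ are $O(\lambda^{-k})$ as $\lambda\to+\infty$. The functions $F(\tau^2)$ and $G(\tau^2)$ are entire of exponential type at most $kr'$, and they are integrable on $\RR$. By the Paley--Wiener theorem, they are cosine transforms of continuous functions supported in $[-kr',kr']$. By \eqref{E:supp} and Proposition \ref{P:wave}(i), $F(A)$ and $G(A)$ map $C_c^\infty(E|_U)$ to smooth sections supported in $K'$.

Define
\[
 v=F(A)(1_{K'}u)+G(A)(1_{K'}P^ku)\in\Dom(A^k).
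\]
For $y\in C_c^\infty(E|_U)$ we have $y=F(A)y+P^kG(A)y$. Therefore
\begin{equation}\label{E:uv}
 (u,y)=(u,F(A)y)+(P^ku,G(A)y)=(v,y).
\end{equation}
So $u=v$ on $U$, and there $P^ju=(A-c)^jv\in L^2$ for $j\le k$. Finally, $v$ is a limit of smooth sections in the graph norm of $A$. \hfill$\square$

\section{Proof of Theorem \ref{T:L}}

\subsection{Case (i)}
By \eqref{E:hyp}, $P$ is locally bounded below. For $u\in\Dom(H_{\max})$ we have $Pu\in L^2_{\loc}$, so Theorem \ref{T:local} applies with $k=1$.

\subsection{Case (ii)}
This is a degenerate analogue of Kato's theorem \cite{Ka1}. Keep $K,U,K',\zeta$ and the closed manifold from Sect.~\ref{SS:prlocal}. Put
\[
 D=(\nabla_{\zeta X_j})_{j=1}^N,\qquad V'=\zeta(V+c),\qquad A=D^*D+V',
\]
with $c>0$ so large that $V'\ge0$.

We first show that $A$ is essentially self-adjoint. Let $v\in L^2$ satisfy $(A+1)v=0$. Choose smooth $V_n\ge0$ with $V_n\to V'$ in $L^2$. For smooth $y$, put $y_n(t)=\exp(-t(D^*D+V_n))y$. This is a Gaussian average of solutions of the wave equation, so it is smooth by Proposition \ref{P:wave}(i). We have
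\[
 \big(\partial_t+(\zeta X)^*(\zeta X)\big)|y_n|^2=-2|Dy_n|^2-2\langle V_ny_n,y_n\rangle\le0 .
\]
The maximum principle gives $|y_n|\le\|y\|_\infty$. Hence
\[
 \frac d{dt}(v,y_n)=(v,y_n)+(v,(V'-V_n)y_n)=(v,y_n)+o(1)\qquad(n\to\infty),
\]
uniformly in $t$. So $(v,y_n(t))\to e^t(v,y)$ for every $t\ge0$. Since $|(v,y_n(t))|\le\|v\|\|y\|$, we get $(v,y)=0$. Thus $v=0$.

Once essential self-adjointness is known, the arguments for (W1) in Sect.~\ref{S:local} do not use smoothness of the potential. Take $F,G$ as there, with $k=1$. For $y\in C_c^\infty(E|_U)$, the sections $F(A)y$ and $g=G(A)y\in\Dom(A)$ are then supported in $K'$.

Approximate $g$ by smooth sections in the graph norm of $A$. Since $\|Dv\|^2\le(Av,v)$, multiplication by a smooth function is continuous in this norm. So the approximating sections can be taken with supports in the interior of $\{\zeta=1\}$. It follows that $(u,(A-c)g)=(Hu,g)$ for $u\in\Dom(H_{\max})$. Thus \eqref{E:uv} holds with $H$ in place of $P$. Hence $u$ coincides on $U$ with an element of $\Dom(A)$, and $u$ is regular.

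\subsection{Case (iii)}
We use truncations, as in \cite{BB} and \cite[Sect.~8]{BMS}. By \eqref{E:hyp} and ellipticity, the $X_j$ span $TM$. So $\cL$ consists of the locally Lipschitz functions.

Let $u\in\Dom(H_{\max})$. Put $v=\chi u$, where $\chi\in C_c^\infty(M)$ equals $1$ near $K$. Let $\vartheta_R=\min(1,R/|v|)$ and $v_R=\vartheta_Rv$. Then $v_R\to v$ in $W^{1,2}$ as $R\to\infty$ \cite[Appendix]{LS}.

If $f\in\cL$ is supported in $K$, then $fv_R$ is bounded and belongs to $W^{1,2}_{\mathrm{comp}}$. Since $Vu\in L^1_{\loc}$, mollification gives
\[
 (Hu,fv_R)=(Du,D(fv_R))+\int f\vartheta_R\langle Vu,u\rangle .
\]
Take $f\ge0$ and let $R\to\infty$. Monotone convergence shows that $\langle V_1u,u\rangle\in L^1_{\loc}$. Then, for every $f$ as above,
\begin{equation}\label{E:form}
 (Hu,fu)=(Du,D(fu))+\int f\langle Vu,u\rangle .
\end{equation}
By dominated convergence, suitable mollifications $u_n$ of the bounded sections $v_n$ satisfy $u_n\to v$ in $W^{1,2}_{\mathrm{comp}}$ and $V_1^{1/2}u_n\to V_1^{1/2}v$ in $L^2$. The identity \eqref{E:form} holds for $u_n$ too, and its right hand side converges. So $u$ is regular. \hfill$\square$

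\section{Cut-off functions}

Let $\cB$ be the space of $\phi\in\cL$ for which
\[
 J\phi=(\phi,\,w^{-1}X\phi)\in L^\infty(M;\RR^{1+N}),
\]
with the norm $\|J\phi\|_\infty$. A complete pair need not have compactly supported cut-off functions with small gradients. The following lemma is the substitute.

\begin{lem}\label{L:cut}
Let $(X,q)$ be complete.
\begin{enumerate}
\item[(i)] For each $0\le\nu\in L^1(M)$ there are $\phi_n\in C_c^\infty(M;[0,1])$ such that
\[
 \int\nu\,\big(|1-\phi_n|^2+w^{-2}|X\phi_n|^2\big)\to0 .
\]
\item[(ii)] Let $\cI\subset\cB$ be a linear subspace containing $C_c^\infty(M;\RR)$. Suppose that $\cI$ contains the limit of each sequence in $\cI$ which is bounded in $\cB$ and converges almost everywhere. Then $1\in\cI$.
\end{enumerate}
\end{lem}
\begin{proof}
Suppose that $(f,Z)\in L^1(M;\RR^{1+N})$ annihilates $J(C_c^\infty)$. Then $Y=Z/w$ satisfies $X^*Y=-f$, so $\int f=0$ by completeness. Hence $J1$ lies in the weak$^*$ closure of $J(C_c^\infty)$.

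(i) It follows that $J1$ lies in the weak closure of $J(C_c^\infty)$ in $L^2(\nu\,d\mu)$, and therefore in its norm closure. To obtain $0\le\phi_n\le1$, compose with a smooth Lipschitz map $\RR\to[0,1]$ which fixes $0$ and $1$.

(ii) It suffices to show that $J\cI$ is weak$^*$ closed. By the Krein--\v Smulian theorem and the separability of $L^1$, we need only consider bounded weak$^*$ convergent sequences $J\phi_n$. The limit is of the form $J\phi$ with $\phi\in\cB$. By Mazur's lemma in $L^2(\nu\,d\mu)$ with $\nu>0$, a sequence of convex combinations of the $\phi_n$ converges to $\phi$ almost everywhere. So $\phi\in\cI$.
\end{proof}

\subsection{Proof of Proposition \ref{P:geom}}
(i) Let $h\in C_c^\infty(\RR)$ satisfy $h(0)=1$, and put $\phi_R=h(\theta/R)$. For $Y$ as in Definition \ref{D:complete}, Lemma \ref{L:moll} gives
\[
 \Big|\int\phi_R\,X^*Y\Big|=\Big|\int Y\cdot X\phi_R\Big|\le\frac CR\int w|Y| .
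\]
Let $R\to\infty$.

(ii) The formula for $w$ is the usual one for the largest $1$-Lipschitz minorant. If all curves going to infinity have infinite length for $w\,ds$, then the corresponding distance from a fixed point is proper, and (i) applies.

Suppose instead that some curve $\gamma$ going to infinity has finite length for $w\,ds$. Let $\cI$ consist of those $\phi\in\cB$ which tend to $0$ along $\gamma$. For $\phi\in\cI$,
\[
 |\phi(\gamma(t))|\le\|J\phi\|_\infty\int_{\gamma|_{[t,\infty)}}w\,ds .
\]
Bounded subsets of $\cB$ are equicontinuous, so $\cI$ satisfies the hypotheses of Lemma \ref{L:cut}(ii). Since $1\notin\cI$, the pair is not complete. \hfill$\square$

\section{Proof of the first part of Theorem \ref{T:main}}

The flux $\IM(Hu,\phi^3u)$ is usually estimated through the gradient of $u$, which \eqref{E:hyp} does not control. We estimate it by applying the lower bound to gauge transforms of $u$.

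\begin{prop}\label{P:flux}
Assume \eqref{E:hyp}, and let $(X,q)$ be complete. Let $\phi\in\cB$ with $0\le\phi\le1$, and suppose that $\phi$ and $X\phi$ vanish outside a measurable set $S$. Let $u$ be regular, with $u,Hu\in L^2(S)$. Then, for $0<t\le1$,
\begin{equation}\label{E:flux}
 |\IM(Hu,\phi^3u)|\le C_0\int\Big(t\phi^2\big(|u|^2+|u||Hu|\big)+\frac{|X\phi|^2}{tw^2}|u|^2\Big),
\end{equation}
where $C_0\ge1$ is an absolute constant.
\end{prop}
\begin{proof}
\emph{Step 1.} Let $u$ be smooth, let $\phi\in C_c^\infty(M)$ be real, and let $b$ be a smooth function which is positive on $\supp\phi$. Put $T=[H,\phi]$. This is a first order operator, so $\psi T\psi=\frac12(\psi^2T+T\psi^2)$ for all smooth $\psi$. In particular, $[H,\phi^3]=\frac32(\phi^2T+T\phi^2)$.

For real $\lambda$ we have $e^{-i\lambda\phi}He^{i\lambda\phi}=H+i\lambda T+\lambda^2\sigma(d\phi)$. Apply \eqref{E:hyp} to $e^{i\lambda\phi}\psi u$, where $\psi\in C_c^\infty(M)$ is real, and use \eqref{E:IMS}. We get
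\begin{multline}\label{E:gauge}
 0\le\frac{i\lambda}2\big((\psi^2T+T\psi^2)u,u\big)+\RE(Hu,\psi^2u)\\
 +\int\big(|X\psi|^2+\lambda^2\psi^2|X\phi|^2+q\psi^2\big)|u|^2 .
\end{multline}
Fix a real $\chi\in C_c^\infty(1,2)$ with $\int\chi(r)^2\,dr/r=1$. For $s>0$ take
\[
 \psi_s=\sqrt t\,\phi\,s\chi(b/s),\qquad\lambda_s=\pm\frac1{ts^2},
\]
and integrate \eqref{E:gauge} against $ds/s$. Only $b/2<s<b$ contributes at a given point. With absolute constants $c_1,C$, we find
\begin{gather*}
 \int\lambda_s\psi_s^2\frac{ds}s=\pm\phi^2,\qquad
 \int\psi_s^2\frac{ds}s=c_1t\phi^2b^2,\qquad
 \int\lambda_s^2\psi_s^2\frac{ds}s\le\frac{4\phi^2}{tb^2},\\
 \int|X\psi_s|^2\frac{ds}s\le Ct\big(b^2|X\phi|^2+\phi^2|Xb|^2\big).
\end{gather*}
The first term of \eqref{E:gauge} integrates to
\[
 \pm\tfrac i3([H,\phi^3]u,u)=\pm\tfrac23\IM(Hu,\phi^3u).
\]
Both signs are allowed, so
\begin{multline}\label{E:flux0}
 |\IM(Hu,\phi^3u)|\le Ct\,|(Hu,\phi^2b^2u)|\\
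 +C\int\Big(t\phi^2\big(qb^2+|Xb|^2\big)+\Big(tb^2+\frac{\phi^2}{tb^2}\Big)|X\phi|^2\Big)|u|^2 .
\end{multline}

\emph{Step 2.} Keep $u$ smooth. By Lemma \ref{L:moll}(i) and dominated convergence, \eqref{E:flux0} holds for $b=w$ and all compactly supported $\phi\in\cL$. By the definition of regularity, it then holds for every regular $u$. Now use \eqref{E:w} and $w\le1$. This gives \eqref{E:flux} for compactly supported $\phi$.

\emph{Step 3.} For general $\phi$, take $\phi_n$ from Lemma \ref{L:cut}(i) with $\nu=1_S(|u|^2+|Hu|^2)$. Apply Step 2 to $\phi\phi_n$ and let $n\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(i)}
Necessity of Assumption L has already been noted. Suppose that it holds, and let $u\in\Dom(H_{\max})$. Take $\phi=1$ and $S=M$ in \eqref{E:flux}, and let $t\to0$. We obtain $\IM(Hu,u)=0$. So $H_{\max}$ is symmetric. \hfill$\square$

\section{Proof of the second part of Theorem \ref{T:main}}

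Let $V$ be smooth and $k\ge2$. Suppose that $u,H^ku\in L^2(E)$, and put
\[
 u_j=H^ju,\qquad B=\|u_0\|^2+\|u_k\|^2 .
\]
By Theorem \ref{T:local} applied to $H$, we have $u_j\in L^2_{\loc}$ for $j\le k$, and every $v$ with $v,Hv\in L^2_{\loc}$ is regular. We shall prove that all $u_j$, $j\le k$, belong to $L^2$.

Let $\cI$ be the set of $\phi\in\cB$ such that
\[
 \int_{\{|\phi|>\eta\}}|u_j|^2<\infty\qquad\text{for all }\eta>0,\ 0\le j\le k .
\]
This is a linear subspace containing $C_c^\infty(M;\RR)$. The next lemma makes the finiteness quantitative. Its proof combines a convexity argument (cf.\ \cite{EZ} in one dimension) with an iteration as in \cite{GG}.

\begin{lem}\label{L:powers}
If $\phi\in\cI$, $|X\phi|\le Lw$ and $\eta>0$, then
\[
 \int_{\{|\phi|>\eta\}}|u_j|^2\le C(k,L,\eta)\,B\qquad(0\le j\le k).
\]
\end{lem}
\begin{proof}
For $n\ge0$ put $S_n=\{|\phi|>\eta(1+2^{-n})/2\}$ and $L_n=2^n\max(1,8L/\eta)$. Composing $\phi$ with smooth functions, we obtain $\phi_n\in\cB$ with the following properties: $0\le\phi_n\le1$; $\phi_n=1$ on $S_n$; $\phi_n$ and $X\phi_n$ vanish outside $S_{n+1}$; and $|X\phi_n|\le L_nw$. Put
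\[
 \eps=(6C_0k^216^k)^{-1},\qquad\Lambda_n=L_n^2/\eps^2,\qquad
 M_n=\max_{0\le j\le k}\Lambda_n^{-2j}\int_{S_n}|u_j|^2 .
\]
The sequence $M_n$ is bounded, because $\phi\in\cI$ and $\Lambda_n\ge1$.

Fix $n$ and write $\Lambda=\Lambda_n$. Consider sections $v$ such that $v$ and $Hv$ are square integrable both locally and on $S_{n+1}$. On this space define
\[
 p(v)^2=\int_{S_{n+1}}\big(|v|^2+\Lambda^{-2}|Hv|^2\big),\qquad
 \beta(v,v')=(Hv,\phi_n^3v')-(\phi_n^3v,Hv').
\]
The form $\beta$ is skew-hermitian, and $\beta(v,v)=2i\IM(Hv,\phi_n^3v)$. Proposition \ref{P:flux} with $t=\eps$ gives $|\beta(v,v)|\le6C_0\eps\Lambda\,p(v)^2$. By polarization,
\begin{equation}\label{E:beta}
 |\beta(v,v')|\le6C_0\eps\Lambda\,p(v)\,p(v').
\end{equation}

Since $\Lambda_{n+1}=4\Lambda$, we have $p(u_j)^2\le2\Lambda^{2j}16^kM_{n+1}$ for $j<k$. Put $x_j=\Lambda^{-2j}\int\phi_n^3|u_j|^2$. For $0<j<k$,
\[
 \int\phi_n^3|u_j|^2=(\phi_n^3u_{j-1},u_{j+1})+\beta(u_{j-1},u_j).
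\]
Together with \eqref{E:beta}, this yields
\[
 x_j\le\tfrac12(x_{j-1}+x_{j+1})+e,\qquad e=12C_0\eps\,16^kM_{n+1}.
\]
Thus the sequence $x_j-e\,j(k-j)$ is convex, and its maximum is attained at $j=0$ or $j=k$. Hence
\[
 x_j\le B+ek^2/4=B+\tfrac12M_{n+1}.
\]
So $M_n\le B+\frac12M_{n+1}$ for all $n$. As $M_n$ is bounded, $M_0\le2B$. This proves the lemma with $C=2\Lambda_0^{2k}$.
\end{proof}

\subsection{Proof of Theorem \ref{T:main}(ii)}
By Lemma \ref{L:powers} and Fatou's lemma, $\cI$ satisfies the hypotheses of Lemma \ref{L:cut}(ii). So $1\in\cI$, which means that $u_j\in L^2(E)$ for all $j\le k$. We have shown that $(H^k)_{\max}\subset(H_{\max})^k$. By part (i), $H_{\max}$ is self-adjoint. Hence $(H^k)_{\max}$ is symmetric. \hfill$\square$

\section{Proof of Theorem \ref{T:converse}}

The implication (a)$\Rightarrow$(b) is Theorem \ref{T:main}(ii), and (b)$\Rightarrow$(c) is trivial. Suppose that (a) fails. Fix $Y$ with
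\begin{equation}\label{E:Y}
 w|Y|\in L^1,\qquad X^*Y\in L^1,\qquad\int X^*Y\ne0 .
\end{equation}
We shall realize a smoothing of $Y$, up to a constant factor, as the probability current of a function in the maximal domain. The lower bound for the operator will come from a second field $Z$, by the classical vector field method for Hardy inequalities.

For $d\in\RR$ and a vector $Z$ in any euclidean space, put
\[
 \Phi(d,Z)=\frac{d+\sqrt{d^2+4q|Z|^2}}{2q}\ge0 .
\]
The dependence on $x\in M$ through $q$ is suppressed. For $\nu>0$,
\begin{equation}\label{E:Phi}
 \nu\ge\Phi(d,Z)\quad\Longleftrightarrow\quad d+|Z|^2/\nu\le q\nu .
\end{equation}
The right hand inequality also holds if $\nu=\Phi(d,Z)=0$, with the convention $0/0=0$. The function $\Phi$ is the support function of the ellipsoid $\{(\tau,\eta):4q\tau^2+|\eta|^2\le4\tau\}$. In particular it is sublinear, and $\Phi(d,Z)\le|d|+|Z|$.

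\begin{lem}\label{L:dual}
If $0\le f\in L^1(M)$, then
\[
 I:=\inf_{Z\in C_c^\infty(M;\RR^N)}\int\Phi(f+X^*Z,Z)\le\int fw^2 .
\]
\end{lem}
\begin{proof}
On $L^1(M;\RR^{1+N})$ consider the sublinear functional
\[
 (d,W)\mapsto\inf_{Z\in C_c^\infty}\int\Phi(d+X^*Z,W+Z).
\]
By the Hahn--Banach theorem, it dominates a linear functional $\ell$ with $\ell(f,0)=I$. This $\ell$ is dominated by $\int\Phi$. So it is given by a pair $(\tau,\eta)\in L^\infty$ with $4q\tau^2+|\eta|^2\le4\tau$ almost everywhere.

Also, $\ell$ vanishes on all pairs $(X^*Z,Z)$, which means that $X\tau=-\eta$. Therefore $0\le\tau\le1/q$, and $|X\sqrt{\tau+\eps}|\le1$ for all $\eps>0$. So $\sqrt\tau$ satisfies \eqref{E:w}, and $\tau\le w^2$. Hence $I=\int f\tau\le\int fw^2$.
\end{proof}

\begin{lem}\label{L:fields}
There are smooth $Y',Z'\colon M\to\RR^N$ and a smooth positive $\nu\in L^1(M)$ such that
\begin{equation}\label{E:fields}
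 X^*Z'+\frac{|Y'|^2+|Z'|^2}\nu\le q\nu,\qquad|X^*Y'|\le\nu,\qquad\int X^*Y'\ne0 .
\end{equation}
\end{lem}
\begin{proof}
Put $f=|Y|/w\in L^1_{\loc}$, so that $\int fw^2<\infty$. Write $f=\sum_lf_l$ with $0\le f_l\in L^1$. By Lemma \ref{L:dual}, there are $Z_l\in C_c^\infty$ such that the functions $\nu_l=\Phi(f_l+X^*Z_l,Z_l)$ satisfy $\sum_l\int\nu_l<\infty$.

We claim that $\sum Z_l$ and $\sum X^*Z_l$ converge absolutely in $L^1_{\loc}$. By \eqref{E:Phi},
\[
 e_l:=q\nu_l-X^*Z_l\ge|Z_l|^2/\nu_l\ge0 .
\]
For real $h\in C_c^\infty(M)$,
\[
 \int h^2e_l=\int q\nu_lh^2-2\int hZ_l\cdot Xh
 \le\int\nu_l\big(qh^2+2|Xh|^2\big)+\frac12\int h^2e_l .
\]
So $\int h^2e_l\le C_h\int\nu_l$. The claim follows, because $|Z_l|\le(\nu_l+e_l)/2$ and $|X^*Z_l|\le q\nu_l+e_l$.

Put $Z=\sum Z_l$. By \eqref{E:Phi}, $\Phi(-f,Y)\le w|Y|$. Sublinearity now gives
\[
 \Phi\big(X^*Z,(Y,Z)\big)\le\Phi(f+X^*Z,Z)+\Phi(-f,Y)\le\sum_l\nu_l+w|Y|\in L^1 .
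\]
By Lemma \ref{L:moll}(iii), there are smooth $Y',Z'$ such that $Y'-Y$, $Z'-Z$, $X^*(Y'-Y)$ and $X^*(Z'-Z)$ have arbitrarily small $L^1$ norms. In view of \eqref{E:Y}, we can ensure that $\int X^*Y'\ne0$. The function
\[
 \Phi\big(X^*Z',(Y',Z')\big)+|X^*Y'|
\]
is continuous and integrable. Let $\nu$ be a smooth positive integrable majorant of it, and use \eqref{E:Phi}.
\end{proof}

\subsection{Construction of the operator}
Put $\alpha=Y'/\nu$, and define
\[
 D=\nu^{1/2}(X+i\alpha)\nu^{-1/2},\qquad H=D^*D-|\alpha|^2 .
\]
Then $D=X+i\alpha+\beta$ with the real vector $\beta=-\frac12X\log\nu$, and
\[
 D^*D=(X+i\alpha)^*(X+i\alpha)+X^*\beta+|\beta|^2 .
\]
So $H$ has the form required in (c).

Let $v=\nu^{1/2}h$ with $h\in C_c^\infty(M)$. Then
\[
 0\le\int\nu\,\Big|Xh+i\alpha h+\frac{hZ'}\nu\Big|^2
 =\|Dv\|^2+\int\Big(X^*Z'+\frac{|Z'|^2}\nu\Big)|h|^2 .
\]
By \eqref{E:fields}, this implies $\|Dv\|^2\ge\int(|\alpha|^2-q)|v|^2$. Thus $H\ge-q$.

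Finally, let $u=\nu^{1/2}\in L^2(M)$. Then $Du=i\alpha u$ and
\[
 Hu=\nu^{-1/2}(X^*-i\alpha\,\cdot)(iY')-|\alpha|^2u=i\nu^{-1/2}X^*Y' .
\]
Since $|Hu|\le\nu^{1/2}$, we have $u\in\Dom(H_{\max})$. But $(Hu,u)=i\int X^*Y'$ is not real. So $H$ is not essentially self-adjoint, and (c) fails. \hfill$\square$

\appendix
\section{Friedrichs mollifiers}\label{S:app}

Let $J_\eps$ be a standard mollifier in a coordinate chart, and let $b$ be locally Lipschitz. The lemma of K.~Friedrichs \cite{Fr} states that $[J_\eps,b\partial_j]v\to0$ in $L^1_{\loc}$ for $v\in L^1_{\loc}$, and likewise with $\partial_j\circ b$ in place of $b\partial_j$. A proof is given in \cite[Proposition A.3]{BMS}. The kernel of the commutator is locally $O(\eps^{-\dim M})$ and is supported in $|x-y|\le\eps$. So the commutator is also locally bounded on $L^\infty$, uniformly in $\eps$.

\begin{lem}\label{L:moll}
\begin{enumerate}
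\item[(i)] For $f\in\cL$ there are smooth $f_n$ with $f_n\to f$ and $Xf_n\to Xf$ almost everywhere, with uniform bounds on compact sets. If $f$ has compact support, the $f_n$ can be supported in a fixed compact set. If $f$ is locally bounded below by positive constants, so are the $f_n$, uniformly in $n$.
\item[(ii)] The product rule and the chain rule hold for $X$ on $\cL$. If $|Xf|\le1$ and $|Xg|\le1$, then $|X\max(f,g)|\le1$.
\item[(iii)] Let the $X_j$ be smooth, let $Y,X^*Y\in L^1_{\loc}$, and let $\eps>0$. Then there is a smooth $Y'$ with $\|Y'-Y\|_{L^1}+\|X^*(Y'-Y)\|_{L^1}<\eps$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\{\chi_l\}$ be a locally finite partition of unity with compact supports in charts.

For (i), take $f_n=\sum_l\chi_lJ_{\eps_{l,n}}f$ with sufficiently small $\eps_{l,n}\to0$. Use the Friedrichs lemma and $\sum_lX\chi_l=0$, and pass to a subsequence.

The two rules in (ii) follow from (i). For the last assertion of (ii), apply the chain rule to $\eps\log(e^{f/\eps}+e^{g/\eps})$ and let $\eps\to0$.

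For (iii), mollify each $\chi_lY$ so finely that the sum of the two $L^1$ errors is less than $2^{-l}\eps$ and the supports remain locally finite. Then sum over $l\ge1$.
\end{proof}

\end{document}
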